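\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Main Theorem}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\contract}{\vec{\alpha}}
\newcommand{\grid}{\mathcal{B}}
\newcommand{\QQ}{\mathbb{Q}}

\title{Nearly Tight Bounds for Multi-Agent Combinatorial Contracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study contracts for a team of agents who each choose a set of actions, with a submodular reward function given by value and demand oracles. D\"utting, Ezra, Feldman, and Kesselheim showed that this problem has a constant-factor approximation and no PTAS. The constant in their proof exceeds $10^{15}$.

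We show that the best ratio achievable in polynomial time lies between $3.372$ and $3.6$, assuming $\mathsf{P}\neq\mathsf{NP}$. Against equilibria in which no agent alone can produce more than a tenth of the reward, we determine it exactly: it is $1/\rho=3.3723\ldots$, where $1-\rho=2\ln\frac{1}{1-\rho}$. We also compute a contract under which \emph{every} equilibrium is an $8$-approximation. Our algorithm is a local search over ways of splitting a budget among the agents. Our lower bound holds on explicit instances whose demand queries can be answered in polynomial time.
\end{abstract}

\section{Introduction}

A principal who hires a team usually sees whether the project succeeded, but not who did what \cite{Hol82}. She can motivate the agents only by promising them shares of the reward, and every share she promises is one she does not keep. We ask how well she can resolve this trade-off in polynomial time.

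\paragraph{Model.}
We work in the model of D\"utting, Ezra, Feldman, and Kesselheim \cite{DEFK25}. Each of $n$ agents picks a subset of his own costly actions. The union $S$ of these choices yields expected reward $f(S)$, where $f$ is monotone and submodular. A contract $\contract$ gives agent $i$ the share $\alpha_i$ of the reward, and the principal keeps $(1-\sum_i\alpha_i)f(S)$. We write $\opt$ for her largest utility over all contracts and all their pure Nash equilibria.

\paragraph{Related previous work.}
The main theorem of \cite{DEFK25} computes, with value and demand queries, a contract all of whose equilibria give the principal $\Omega(\opt)$. The constant was not optimized, and following the proof gives a ratio above $10^{15}$. The same paper rules out a PTAS. Later work extended the guarantee to coarse correlated equilibria \cite{DEFK26}, and ruled out a PTAS for matroid rank functions \cite{FGPS26b} and for two agents \cite{EFMS26}. To our knowledge, ``$O(1)$, and no PTAS'' has remained the state of the art. A small constant is known when each agent has a single action: Feldman, Schlesinger, and Shani \cite{FSS26} obtain the ratio $3.287$ in that case.

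\paragraph{Challenges.}
With one action per agent, one can choose a team and read the shares off the marginal contributions. With several actions, an agent who is paid enough to take an intended set may prefer a different, cheaper one. The Doubling Lemma of \cite{DEFK25} repairs this afterwards, at the price of doubling the payments and halving the reward. A sharp bound leaves no room for such a repair, so we have to search among exact equilibria from the start.

\subsection{Our Results}

Let $u_0=0.703467\ldots$ be the solution of $u=2\ln(1/u)$, and put
\[
\rho=1-u_0=0.296532\ldots,\qquad 1/\rho=3.3723\ldots.
\]
We say that \emph{no agent is large} in $S$ if $f(S_i)\le f(S)/10$ for each agent's part $S_i$ of $S$.

\paragraph{Approximation.}
Our first result concerns the optimization problem posed in \cite{DEFK25}, where the algorithm outputs a contract together with an equilibrium.

\begin{maintheorem}[Sections~\ref{sec:small}--\ref{sec:together}]\label{main:alg}
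For submodular $f$ and $\epsilon>0$, a deterministic algorithm with value and demand queries runs in time polynomial in the input size and $1/\epsilon$, and returns a contract and an equilibrium whose utility for the principal is
\begin{enumerate}
\item at least $\opt/(3.6+\epsilon)$, and
\item at least $\rho-\epsilon$ times her utility in any equilibrium, of any contract, in which no agent is large.
\end{enumerate}
\end{maintheorem}

The second result does not let the principal select the equilibrium. It is the main theorem of \cite{DEFK25} with the constant $8$.

\begin{maintheorem}[Section~\ref{sec:robust}]\label{main:robust}
For submodular $f$, a deterministic polynomial-time algorithm with value and demand queries returns a contract under which every equilibrium gives the principal at least $\opt/8$.
\end{maintheorem}

\paragraph{Tightness.}
The constant $\rho$ cannot be improved.

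\begin{maintheorem}[Section~\ref{sec:hard}]\label{main:hard}
Fix $\epsilon>0$. Unless $\mathsf{P}=\mathsf{NP}$, no polynomial-time algorithm with value and demand queries guarantees a $\rho+\epsilon$ fraction of $\opt$ for submodular $f$. This holds even if the algorithm selects the equilibrium, and even if it competes only with equilibria in which no agent is large.
\end{maintheorem}

Since $3.372>3.287$, combinatorial actions are strictly harder to approximate than binary actions, unless $\mathsf{P}=\mathsf{NP}$. Two gaps remain. We do not know whether the ratio $1/\rho$ is attainable in the presence of large agents; there our bounds differ by less than $7\%$. For the guarantee in every equilibrium, we only locate the best ratio between $3.372$ and $8$.

\subsection{Our Techniques}

\paragraph{Techniques for Main Theorems~\ref{main:alg} and~\ref{main:robust}.}
Write a contract as $Bx$, where $B$ is the total share and $x$ says how it is split. For fixed $x$, the potential of the game is, up to scaling, the utility of one virtual agent with contract $B$ and suitably inflated costs. A demand query maximizes this potential and returns an exact equilibrium. Our algorithm keeps a split for each $B$ in a grid and improves it by moving weight to one agent at a time.

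The analysis takes place in the plane of reward and virtual cost. If all stored equilibria are bad for the principal, then the virtual cost must rise quickly with the reward. Submodularity says that, at a well-chosen point, some agent can add reward cheaply. Our Tangent Lemma turns this into a contradiction. A large agent is handled by comparing his incentives in the optimal equilibrium with his incentives when working alone.

\paragraph{Techniques for Main Theorem~\ref{main:hard}.}
We start from Feige's reduction for maximum coverage \cite{Fei98} and cut each set into one piece per constraint, which makes demand queries easy. The sharp constant needs a further idea. We give each agent cheap decoy actions, which are worthless in the planted equilibrium but replace his best action in a typical one. This doubles the price of effort. We realize both behaviors in one submodular function, using dimensions of subspaces.

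\subsection{Related Work}

\paragraph{Combinatorial contracts.}
The model combines multi-agent contracts with binary actions \cite{BFNW12,DEFK23} and single-agent contracts with combinatorial actions \cite{DEFK21}; see \cite{DFT26} for an introduction. No constant factor is possible with value queries alone \cite{EFS24}, under a budget constraint \cite{FGPS26a}, or for XOS rewards \cite{FGPS26b}. For subadditive rewards the ratio is $\Theta(\sqrt n)$ \cite{DEFK23,EFMS26}.

\paragraph{Ideas we build on.}
Square roots of costs, the Cauchy--Schwarz bound in Lemma~\ref{lem:basic}, and the separate treatment of large agents come from \cite{DEFK23,DEFK25}. The potential function is from \cite{DDPP24,DEFK25}, and its maximizers are used to find good equilibria in \cite{DEFK26,EFMS26}. The logarithmic curve in the Tangent Lemma is that of the greedy algorithm \cite{NWF78}. Coverage-based hardness for contracts appears in \cite{EFS24}, and \cite{FGPS26b} exploits the fact that demand queries ignore who owns an action.

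\section{Model}\label{sec:model}

\paragraph{Contracts and equilibria.}
The set $A$ of $m$ actions is partitioned into $A_1,\dots,A_n$. We write $S_i=S\cap A_i$ and $S_{-i}=S\setminus A_i$. Costs $c_j\geq0$ are additive. The function $f:2^A\to[0,1]$ is monotone and submodular with $f(\emptyset)=0$, and $f(X\mid S)=f(X\cup S)-f(S)$. A contract is a vector $\contract\in[0,1]^n$, with total share $|\contract|=\sum_i\alpha_i$. A set $S$ is an \emph{equilibrium} of $\contract$ if, for each $i$, the set $S_i$ maximizes $\alpha_if(D\cup S_{-i})-c(D)$ over $D\subseteq A_i$. The principal's utility is then $(1-|\contract|)f(S)$. Scaling $f$ and $c$ by a common factor does not affect equilibria, and we do so freely in the analysis.

\paragraph{Oracles.}
A value query returns $f(S)$. A demand query at prices $p$ returns a maximizer of $f(S)-\sum_{j\in S}p_j$; high prices exclude any unwanted actions. If all $\alpha_i>0$, a demand set at the prices $c_j/\alpha_i$ for $j\in A_i$ is an equilibrium. Indeed, a profitable deviation would increase $f(S)-\sum_ic(S_i)/\alpha_i$.

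\paragraph{Single-agent contracts.}
Let $v_i(\beta)=\max_{D\subseteq A_i}(\beta f(D)-c(D))$. Any maximizer $D$ is an equilibrium of the contract that pays $\beta$ to agent $i$ and nothing to the others. Let $R_1$ be the largest utility $(1-\beta)f(D)$ obtained in this way, over all $i$, $\beta$ and $D$. The function $v_i$ is convex and piecewise linear, with slope at most $R_1/(1-\beta)$ at $\beta$. Hence
\begin{equation}\label{eq:integral}
v_i(\beta)-v_i(y)\le R_1\ln\frac{1-y}{1-\beta}\qquad(0\le y\le\beta<1).
\end{equation}
We use two results of \cite{DEFK25} (numbered as in the first arXiv version). The single-agent problem has an FPTAS with value and demand queries (Theorem~4.2 there). Also, $R_1\ge w/m$ for $w=\max_iv_i(1)$ (Proposition~7.1 there).

For $H\subseteq A$ put $P(H)=\sum_i\sqrt{c(H_i)}$.

\begin{lemma}\label{lem:basic}
Let $S^\star$ be an equilibrium of $\contract^\star$.
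\begin{enumerate}
\item If $H=\bigcup_{i\in G}S_i^\star$ for a set $G$ of agents, then $P(H)^2\le f(H)\sum_{i\in G}\alpha_i^\star$. In particular $c(S^\star_i)\le\alpha^\star_if(S^\star_i)$.
\item If $\alpha_i^\star\le1/2$ then $f(S_i^\star)\le6R_1$. If $\alpha_i^\star\le1/5$ then $f(S_i^\star)\le2.3R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Agent $i\in G$ does not gain by dropping all his actions, so $c(H_i)\le\alpha_i^\star f(S_i^\star\mid S^\star_{-i})\le\alpha_i^\star f(H_i\mid H_{-i})$. The marginals $f(H_i\mid H_{-i})$ sum to at most $f(H)$, and Cauchy--Schwarz gives the first part. Thus $(\beta-\alpha_i^\star)f(S_i^\star)\le v_i(\beta)\le R_1\ln\frac1{1-\beta}$. Take $\beta=0.8$ and $\beta=0.56$ for the second part.
\end{proof}

\section{An Optimal Approximation When No Agent Is Large}\label{sec:small}

This section presents the algorithm and proves the second part of Main Theorem~\ref{main:alg}. Throughout, $R$ is the principal's utility in the output of Algorithm~\ref{alg:main}.

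\begin{theorem}\label{thm:small}
For a suitable $K=\mathrm{poly}(n/\epsilon)$, Algorithm~\ref{alg:main} runs in polynomial time, and $(1+\epsilon)R\ge\rho(1-|\contract^\star|)f(S^\star)$ for every contract $\contract^\star$ and every equilibrium $S^\star$ of it in which no agent is large.
\end{theorem}

\paragraph{Proof outline.}
Section~\ref{sec:search} records what local optimality gives. Section~\ref{sec:tangent} proves the Tangent Lemma. Section~\ref{sec:group} derives from it a lower bound on $R$ in terms of any set $H$ with small $P(H)$, and applies this bound to $S^\star$.

\subsection{Local Search over Splits}\label{sec:search}

A \emph{split} is a vector $x$ of $n$ positive numbers with sum $1$. Put
\[
c_x(S)=\sum_i\frac{c(S_i)}{x_i},\qquad \Phi(x,B)=\max_{S\subseteq A}\bigl(Bf(S)-c_x(S)\bigr)\ge0 .
\]
For $B>0$, one demand query finds a maximizer, and this maximizer is an equilibrium of the contract $Bx$. For $B=0$ we use the maximizer $\emptyset$.

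Let $K$ be a large integer with $\eta:=nK^{-1/3}\le1$. All constants in $O(\cdot)$ are absolute. Let $\grid$ consist of the numbers $1-(1-1/K)^k$ for $k=0,1,\dots$, up to the first one that is at least $1-1/K$. Then $|\grid|\le K^2$, and every point of $[0,1]$ is at most $1/K$ above some point of $\grid$.

\begin{algorithm}
\caption{Local search over splits}\label{alg:main}
\begin{algorithmic}[1]
\State Run the single-agent FPTAS for every agent, obtaining an outcome of utility $R_0\ge(1-1/K)R_1$
\State Let $\tau=R_0/K^3$, and let $x^B$ be the uniform split for each $B\in\grid$
\While{there are $B,B'\in\grid$, an agent $i$ and $\theta\in\{0,K^{-3},2K^{-3},\dots,1-K^{-3}\}$ such that \newline\hspace*{3em}$x=(1-\theta)x^B+\theta e_i$ satisfies $\Phi(x,B')>\Phi(x^{B'},B')+\tau$}
\State $x^{B'}\gets x$
\EndWhile
\State For each $B\in\grid$, let $S^B$ attain $\Phi(x^B,B)$
\State \Return the best among the outcome of Step 1 and the pairs $(Bx^B,S^B)$
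\end{algorithmic}
\end{algorithm}

By subadditivity, $\Phi(x,B)\le\sum_iv_i(B)\le nR_1/(1-B)\le4nKR_0$ for $B\in\grid$. So each split is updated at most $4nK^4$ times, and the running time is polynomial. At termination, write
\[
F_B=f(S^B),\qquad C_B=c_{x^B}(S^B),\qquad U(B)=BF_B-C_B\ge 0 .
\]
Note that $F_0=C_0=0$ and $(1-B)F_B\le R$.

\begin{lemma}\label{lem:local}
For all $B,B'\in\grid$, all agents $i$ and all $X\subseteq A_i$,
\begin{align}
U(B')&\ge U(B)+(B'-B)F_B-\tau,\label{eq:copy}\\
U(B')&\ge B'f(S^B\cup X)-\tfrac{K^3}{K^3-1}\bigl(\sqrt{C_B}+\sqrt{c(X)}\bigr)^2-\tau.\label{eq:add}
\end{align}
\end{lemma}

\begin{proof}
The move $\theta=0$ gives \eqref{eq:copy}, and also \eqref{eq:add} when $c(X)=0$. Otherwise let $\theta^*=\sqrt{c(X)}/(\sqrt{C_B}+\sqrt{c(X)})$ and $\theta=\lceil\theta^*(K^3-1)\rceil/K^3$. Then $\theta\ge(1-K^{-3})\theta^*$ and $1-\theta\ge(1-K^{-3})(1-\theta^*)$. For $x=(1-\theta)x^B+\theta e_i$,
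\[
c_x(S^B\cup X)\le\frac{C_B}{1-\theta}+\frac{c(X)}{\theta}\le\tfrac{K^3}{K^3-1}\bigl(\sqrt{C_B}+\sqrt{c(X)}\bigr)^2 .
\]
The claim follows since $U(B')\ge\Phi(x,B')-\tau$.
\end{proof}

\subsection{The Tangent Lemma}\label{sec:tangent}

For $a\in[0,1]$ and $\varphi>0$, call $H\subseteq A$ \emph{$(a,\varphi)$-light} if $P(H)^2\le af(H)$ and $f(H_i)\le\varphi f(H)$ for all $i$. The second requirement is vacuous for $\varphi=1$. Given $u\in[1/10,1)$, we always write
\[
F=1-u,\qquad \mu=\ln(1/u).
\]

In this subsection, let $H$ be $(a,\varphi)$-light, scale so that $f(H)=1$, and assume $R_0\le8$. Put $t=\min\{\varphi,u\}$ and $\kappa=\sqrt a+\eta$. Among the budgets $B$ with $F_B\le F$, choose one that maximizes
\[
\kappa\ln\frac1{1-F_B}-\sqrt{C_B}.
\]
Denote its data by $S^\circ,F^\circ,C^\circ$, and define
\[
\ell(y)=\max\Bigl\{0,\ \sqrt{C^\circ}+\kappa\,\frac{y-F^\circ}{1-F^\circ}\Bigr\}.
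\]
The maximum value above is nonnegative, because $B=0$ is a candidate. The convex function $\ln\frac1{1-y}$ lies above its tangent at $F^\circ$. These two facts give
\begin{equation}\label{eq:line}
C_B\ge\ell(F_B)^2\ \text{ whenever }F_B\le F,\qquad \ell(F)\le\kappa\mu,\qquad \ell\text{ has slope at most }\kappa/u .
\end{equation}
For $\Psi:[0,\infty)\to\mathbb{R}$, let $\Psi^*(B)=\sup_{y\ge0}(By-\Psi(y))$. This is nondecreasing in $B$.

\begin{lemma}[The Tangent Lemma]\label{lem:tangent}
If $K$ exceeds a sufficiently large constant, there is no convex function $\Psi$ on $[0,\infty)$ with slopes in $[0,1]$ such that
\begin{enumerate}
\item $\Psi\ge\ell^2$ on $[F^\circ,F+t]$, and
\item $U(B)\le\Psi^*(B)+O(1/K)$ for all $B\in\grid$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $\Psi$ exists. Let $t_i=\min\{f(H_i\mid S^\circ),1-F^\circ\}$. By submodularity $\sum_if(H_i\mid S^\circ)\ge f(H\mid S^\circ)\ge1-F^\circ$, so $\sum_it_i\ge1-F^\circ$.

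Fix $i$ and let $y=F^\circ+t_i$. Then $y\le\min\{1,F+\varphi\}=F+t$. Let $s\in[0,1]$ be a subgradient of $\Psi$ at $y$, and take $B'\in\grid$ with $s-1/K\le B'\le s$. Then
\[
U(B')\le\Psi^*(s)+O(1/K)=sy-\Psi(y)+O(1/K)\le B'y-\ell(y)^2+O(1/K).
\]
On the other hand $C^\circ\le F^\circ\le 1$ and $c(H_i)\le1$, so \eqref{eq:add} with $X=H_i$ gives
\[
U(B')\ge B'y-\bigl(\sqrt{C^\circ}+\sqrt{c(H_i)}\bigr)^2-O(1/K).
\]
Comparing the two bounds and taking square roots, we get $\kappa t_i/(1-F^\circ)\le\sqrt{c(H_i)}+O(K^{-1/2})$. Summing over $i$ gives $\kappa\le\sqrt a+O(nK^{-1/2})$. This contradicts $\kappa=\sqrt a+nK^{-1/3}$.
\end{proof}

\subsection{A Guarantee Against Light Sets}\label{sec:group}

\begin{proposition}\label{prop:group}
Let $H$ be $(a,\varphi)$-light. Suppose that $r>0$, $u\in[1/10,1)$ and $t\ge\min\{\varphi,u\}$ satisfy
\begin{equation}\label{eq:conditions}
\frac{2a\mu}{u}+\frac rF\le1,\qquad\qquad
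\frac{2a\mu}{u}+\frac{at}{u^2}+\frac rt\ln\Bigl(1+\frac tF\Bigr)\le1 .
\end{equation}
Then $R\ge(r-O(\eta))f(H)$.
\end{proposition}

\begin{proof}
Scale so that $f(H)=1$. Since $r\le1$ and $R\ge R_0$, we may assume $R_0\le1$. The function $t\mapsto\frac1t\ln(1+t/F)=\int_0^1\frac{ds}{F+st}$ is convex, and the first inequality in \eqref{eq:conditions} is the limit of the second as $t\to0$. So the second inequality holds for all smaller $t$, and we may take $t=\min\{\varphi,u\}$.

In both inequalities the coefficient of $a$ is now $O(1)$ and that of $r$ is at least $1$. So they remain true if we replace $a$ by $\kappa^2$ and decrease $r$ by $O(\eta)$. Do so, and assume that the new $r$ is positive, as otherwise there is nothing to prove. We suppose that $R\le(1-1/K)r$ and contradict Lemma~\ref{lem:tangent}. Define
\[
\Psi(y)=\begin{cases}\ell(y)^2&y\le F,\\ \ell(F)^2+(y-F)-r\ln(y/F)&y\ge F.\end{cases}
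\]
Let $B_1=1-r/F$. By \eqref{eq:line}, the left slope of $\Psi$ at $F$ is at most $2\kappa^2\mu/u\le B_1$, and the right slope is $B_1$. So $\Psi$ is convex with slopes in $[0,1]$. For $0\le s\le t$,
\[
\ell(F+s)^2-\ell(F)^2\le\frac{2\kappa^2\mu s}{u}+\frac{\kappa^2s^2}{u^2}\le s-r\ln\Bigl(1+\frac sF\Bigr),
\]
which gives the first condition of the lemma.

We turn to the second condition. If $B\le B_1$, then $F_B\le r/(1-B)\le F$. So $C_B\ge\Psi(F_B)$ by \eqref{eq:line}, and $U(B)\le\Psi^*(B)$. For consecutive $B'<B''$ in $\grid$, inequality \eqref{eq:copy} gives
\[
U(B'')-U(B')\le(B''-B')\frac{R}{1-B''}+\tau\le\frac rK+\tau\le r\ln\frac{1-B'}{1-B''}+\tau .
\]
If $B>B_1$, we sum this from the last grid point not exceeding $B_1$ up to $B$, and obtain
\[
U(B)\le\Psi^*(B_1)+r\ln\frac{1-B_1}{1-B}+O(1/K).
\]
Finally, $\Psi^*(B_1)=B_1F-\Psi(F)$. Evaluating $By-\Psi(y)$ at $y=r/(1-B)>F$ therefore gives $\Psi^*(B)\ge\Psi^*(B_1)+r\ln\frac{1-B_1}{1-B}$, as required.
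\end{proof}

Put $\bar R=(1+\epsilon)R$. Since $R_1\le2R$, we can fix $K=\mathrm{poly}(n/\epsilon)$ so large that $\bar R\ge R_1$, and that Proposition~\ref{prop:group} yields
\begin{equation}\label{eq:clean}
\bar R\ge rf(H)\qquad\text{whenever, in addition, }f(H)\le7nR_1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:small}]
We may assume $a=|\contract^\star|<1$. By Lemma~\ref{lem:basic}, the set $S^\star$ is $(a,1/10)$-light. At most one agent has a share above $1/2$, so $f(S^\star)\le f(S^\star)/10+6nR_1$ and $f(S^\star)\le7nR_1$. By \eqref{eq:clean}, it suffices to verify \eqref{eq:conditions} for $r=\rho(1-a)$ and $t=1/10$. The table gives a choice of $u$ and upper bounds on the two left-hand sides.
\[
\begin{array}{c|c|c|c}
\text{range of }a&u&\text{first inequality}&\text{second inequality}\\\hline
{[0,\,0.405]}&u_0&a+(1-a)&1.2021a+0.8618(1-a)\\
{[0.405,\,0.465]}&0.72&0.9126a+1.0591(1-a)&1.1055a+0.9056(1-a)\\
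{[0.465,\,1]}&0.76&0.7223a+1.2356(1-a)&0.8954a+1.0329(1-a)
\end{array}
\]
Each entry is linear in $a$ and at most $1$ at both ends of its range.
\end{proof}

\section{Bounding the Contribution of a Large Agent}\label{sec:large}

We next bound what one agent can contribute, in terms of the best single-agent contract. Let $S^\star$ be an equilibrium of $\contract^\star$, scaled so that $f(S^\star)=1$. Write
\[
a=\alpha_1^\star\in(0,1),\qquad \delta=1-a,\qquad H=S^\star_{-1},\qquad h=f(H).
\]

\begin{lemma}\label{lem:large}
For every $\beta\in(a,1)$, with $y=a\beta/(a+\beta)$,
\begin{align}
\beta-a-\beta h&\le R_1\ln\frac{\delta}{1-\beta},\label{eq:high}\\
(\beta-a)(1-h)&\le R_1\ln\frac{1-y}{1-\beta}.\label{eq:mid}
\end{align}
\end{lemma}

\begin{proof}
Let $\sigma=a(1-h)-c(S_1^\star)$. The equilibrium condition of agent $1$ reads
\begin{equation}\label{eq:nash}
af(D\cup H)-c(D)\le a-c(S_1^\star)=ah+\sigma\qquad\text{for all }D\subseteq A_1 .
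\end{equation}
Taking $D=\emptyset$ shows $\sigma\ge0$. Since $f(S_1^\star)\ge1-h$,
\begin{equation}\label{eq:first}
v_1(\beta)\ge\beta(1-h)-c(S_1^\star)=(\beta-a)(1-h)+\sigma .
\end{equation}
Also $v_1(a)\le a-c(S_1^\star)$ by \eqref{eq:nash}. Subtracting and applying \eqref{eq:integral} gives \eqref{eq:high}.

Now let $D$ attain $v_1(y)$. By submodularity and \eqref{eq:nash},
\[
f(S_1^\star\mid D)\ge f(S_1^\star\mid D\cup H)\ge1-f(D\cup H)\ge1-h-\frac{c(D)+\sigma}{a}.
\]
Using $S_1^\star\cup D$ as a candidate for $v_1(\beta)$, we get
\[
v_1(\beta)\ge(\beta-a)(1-h)+\sigma-\frac{\beta\sigma}a+\frac{a+\beta}{a}\,v_1(y).
\]
Average this inequality with \eqref{eq:first}, with weights $\frac a{a+\beta}$ and $\frac\beta{a+\beta}$. The result is $v_1(\beta)\ge(\beta-a)(1-h)+\frac{a\sigma}{a+\beta}+v_1(y)$, and \eqref{eq:integral} gives \eqref{eq:mid}.
\end{proof}

\begin{corollary}\label{cor:large}
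We have $1-h\le(3.6/\delta-\lambda)R_1$, where $\lambda=1.4$ for $\delta\in[0.18,0.3]$ and $\lambda=2.7$ for $\delta\in[0.3,0.8]$.
\end{corollary}

\begin{proof}
By \eqref{eq:mid}, it suffices to find $\beta\in(a,1)$ with
$\ln\frac{1-y}{1-\beta}\le(3.6/\delta-\lambda)(\beta-1+\delta)$.
Fix $\beta$. The left side equals $\ln(a+\frac\beta{1-\beta})-\ln(a+\beta)$, which is convex in $\delta$. The right side is concave in $\delta$. So it is enough to compare them at the endpoints of the following ranges.
\[
\begin{array}{c|c|c|c|c}
\text{range of }\delta&\lambda&\beta&\text{left side, at most}&\text{right side, at least}\\\hline
{[0.18,\,0.3]}&1.4&0.95&2.416,\ 2.480&2.418,\ 2.650\\
{[0.3,\,0.5]}&2.7&0.87&1.550,\ 1.659&1.581,\ 1.665\\
{[0.5,\,0.7]}&2.7&0.68&0.800,\ 0.907&0.810,\ 0.928\\
{[0.7,\,0.8]}&2.7&0.50&0.486,\ 0.539&0.488,\ 0.540
\end{array}
\]
\end{proof}

\section{Putting the Bounds Together}\label{sec:together}

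We now prove the first part of Main Theorem~\ref{main:alg}. We need three consequences of Proposition~\ref{prop:group} that hold for agents of any size. We use the elementary bounds
\begin{equation}\label{eq:elem}
\mu\le\frac{F}{\sqrt u},\qquad\text{and hence}\qquad\frac\mu u\le\frac{F}{1-1.5F}\quad\text{for }F<2/3 .
\end{equation}

\begin{lemma}\label{lem:rest}
Let $H\subseteq A$ have $h=f(H)\le7nR_1$ and $P(H)^2\le bh$. Then
\begin{enumerate}
\item[(a)] $h\le(1.319+14b)\bar R$ if $b\le0.005$;
\item[(b)] $h\le\bigl(1.385+\frac{2.6b}{0.18-b}\bigr)\bar R$ if $b<0.18$;
\item[(c)] $h\le\bigl(2.7+\frac{4.5b}{0.8-b}\bigr)\bar R$ if $b<0.8$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $H$ is $(b,1)$-light. With $t=u$, the conditions \eqref{eq:conditions} become
\[
r\le E_u(b):=\min\Bigl\{F\Bigl(1-\frac{2b\mu}u\Bigr),\ \frac{u-b(1+2\mu)}{\ln(1/F)}\Bigr\}.
\]
By \eqref{eq:clean}, in each part it suffices to find $u$ such that $E_u(b)$ is at least the reciprocal $r$ of the stated coefficient.

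For (c), we have $r=(0.8-b)/(2.16+1.8b)$. Take $F=4r/3<1/2$, so that $b=(0.8-1.62F)/(1+1.35F)$. The first condition is $2b\mu/u\le1/4$. By \eqref{eq:elem} it follows from $10.935F^2-6.55F+1\ge0$, and this quadratic has negative discriminant. For the second condition, note that for $F\le1/2$
\[
1+2\mu\le1+2F+F^2+1.1F^3\le(1+1.35F)(1+0.65F+0.5F^2),
\]
so $b(1+2\mu)\le0.8-1.1F-0.653F^2$. The tangent to $F\ln(1/F)$ at $1/5$ gives $r\ln(1/F)\le0.15+0.4571F$. The sum of these two bounds is at most $1-F$, because $0.653F^2-0.3571F+0.05$ has negative discriminant.

For $0.08\le b<0.18$, part (b) follows from (c), as $2.7+7.3b\le1.385+26b$. In the remaining cases $r$ is convex in $b$ and $E_u$ is concave, so we compare them at the endpoints of these ranges.
\[
\begin{array}{c|c|c|c|c}
\text{part}&\text{range of }b&u&E_u,\text{ at least}&r,\text{ at most}\\\hline
\text{(a)}&[0,\,0.005]&0.22&0.7800,\ 0.7263&0.7582,\ 0.7200\\
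\text{(b)}&[0,\,0.015]&0.22&0.7800,\ 0.6189&0.7221,\ 0.6168\\
\text{(b)}&[0.015,\,0.032]&0.29&0.6190,\ 0.5160&0.6168,\ 0.5136\\
\text{(b)}&[0.032,\,0.08]&0.38&0.5189,\ 0.3037&0.5136,\ 0.2887
\end{array}
\]
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:alg}]
The second part follows from Theorem~\ref{thm:small}. For the first, let $(\contract^\star,S^\star)$ be optimal with $\opt>0$, and scale so that $f(S^\star)=1$. Put $r=\opt/3.6$. It suffices to show $\bar R\ge r$, and then rescale $\epsilon$. So suppose that $R_1\le\bar R<r$. Let agent $1$ have the largest share.

\medskip\noindent\textbf{Case 1: $\alpha_1^\star\le1/5$.}
Let $a=|\contract^\star|$. By Lemma~\ref{lem:basic}, the set $S^\star$ is $(a,2.3r)$-light and $f(S^\star)\le2.3nR_1$. Take $t=2.3r$ and $F=1.5r$, so that $a=1-2.4F$. By \eqref{eq:elem},
\[
\frac{2a\mu}u\le\frac{2F(1-2.4F)}{1-1.5F}\le0.321,
\]
since $4.8F^2-2.4815F+0.321$ has negative discriminant. As $r/F=2/3$, the first inequality of \eqref{eq:conditions} holds. Next, $u^2=(a+1.4F)^2\ge5.6aF$, so $at/u^2\le\frac{23}{15\cdot5.6}<0.274$. Also $\frac rt\ln(1+t/F)=\ln(38/15)/2.3<0.405$. The three terms sum to at most $1$. So \eqref{eq:clean} gives $\bar R\ge r$, a contradiction.

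\medskip
In the other cases we use the notation of Section~\ref{sec:large} and put $b=\sum_{i\ne1}\alpha_i^\star$. Then $\opt=\delta-b$ and $b<\delta<0.8$. All shares other than that of agent $1$ are at most $1/2$. So Lemma~\ref{lem:basic} shows that Lemma~\ref{lem:rest} applies to $H=S^\star_{-1}$.

\medskip\noindent\textbf{Case 2: $0.18\le\delta<0.8$.}
We claim that, with $\lambda$ as in Corollary~\ref{cor:large},
\[
h\le\Bigl(\lambda+\frac{3.6b}{\delta(\delta-b)}\Bigr)\bar R .
\]
For $\delta\ge0.3$ this follows from Lemma~\ref{lem:rest}(c), since $4.5=3.6/0.8$. For $\delta\le0.3$ it suffices to have $h\le(1.4+40b)\bar R$. That follows from part (b) if $b\le0.1$, and from part (c) if $0.1\le b<0.3$. Adding the claim to Corollary~\ref{cor:large} gives $1\le3.6\bar R/(\delta-b)$, a contradiction.

\medskip\noindent\textbf{Case 3: $\delta<0.18$.}
Apply \eqref{eq:high} with $\beta=1-r$, and put $s=\delta/r=3.6+b/r$. We get $(1-r)h\ge r(s-1-\ln s)$. Let $c_0=2.6-\ln3.6=1.31906\ldots$. Bounding the convex function $s-1-\ln s$ by its tangent at $3.6$, and using $1/(1-r)\ge1+r$, we obtain
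\[
\frac hr\ge c_0+c_0r+\frac{13b}{18r}+\frac{13b}{18},\qquad\text{where}\quad r\le\frac{0.18-b}{3.6}\le0.05 .
\]
If $b\le0.005$, the right side is at least $1.319+14b$, which contradicts Lemma~\ref{lem:rest}(a). If $b\ge0.005$, it is decreasing in $r$ on $(0,0.05]$. Substituting $r=(0.18-b)/3.6$ shows that it is at least $1.05c_0+\frac{2.6b}{0.18-b}$. Since $1.05c_0>1.385$, this contradicts Lemma~\ref{lem:rest}(b).
\end{proof}

\section{Guarantees in Every Equilibrium}\label{sec:robust}

To prove Main Theorem~\ref{main:robust}, we attach to each candidate contract a computable lower bound on the utility of its worst equilibrium. We then return the contract with the largest bound.

\subsection{Certificates}

Let $Z_i$ be the set of zero-cost actions of agents other than $i$, and let
\[
\bar v_i(y)=\max_{D\subseteq A_i}\bigl(yf(D\cup Z_i)-c(D)\bigr).
\]
Both $v_i$ and $\bar v_i$ can be evaluated with a demand query and a value query. The second part of the next lemma refines the argument of \cite[Lemma~4.5]{DEFK25}.

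\begin{lemma}\label{lem:cert}
For $B\in\grid\setminus\{0\}$, every equilibrium $S$ of $Bx^B$ has $f(S)\ge U(B)/B$. For $0\le y<\beta$, every equilibrium $S$ of $\beta e_i$ has $f(S)\ge(v_i(\beta)-\bar v_i(y))/(\beta-y)$.
\end{lemma}

\begin{proof}
In the first case, $f(j\mid S)\le c_j/(Bx_i^B)$ for every $i$ and $j\in A_i\setminus S$. Hence $F_B\le f(S)+\sum_{j\in S^B\setminus S}f(j\mid S)\le f(S)+C_B/B$. In the second case $S_{-i}\subseteq Z_i$. Thus $\beta f(S)-c(S_i)\ge v_i(\beta)$ and $yf(S)-c(S_i)\le\bar v_i(y)$. Subtract the two inequalities.
\end{proof}

The algorithm runs Algorithm~\ref{alg:main} with a sufficiently large $K=\mathrm{poly}(n,m)$. Its candidates are the contracts $Bx^B$ with $B>0$, and the contracts $\beta e_i$ with $\beta=y+0.6(1-y)$. Here $i$ ranges over all agents, and $y\in(0,1)$ ranges over the numbers with
\begin{equation}\label{eq:ygrid}
1-y=(1-1/K)^k\,\frac{2w}{c_j+w},\qquad j\in A,\quad 0\le k\le K^2 .
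\end{equation}
Recall that $w=\max_iv_i(1)$; if $w=0$ we skip the second family. The certificate of a candidate is the bound of Lemma~\ref{lem:cert} multiplied by the principal's share. Let $\Lambda\geq0$ be the largest certificate. We must show that $\Lambda\ge\opt/8$.

\subsection{A Robust Guarantee Against Light Sets}

\begin{proposition}\label{prop:robust}
Let $H$ be $(a,\varphi)$-light with $R_0\le8f(H)$. Suppose that $r>0$, $u\in[1/10,1)$ and $t\ge\min\{\varphi,u\}$ satisfy
\begin{equation}\label{eq:robcond}
\sqrt F-\sqrt a\,\mu\ge\sqrt r,\qquad\qquad\sqrt{F+t}-\sqrt a\,(\mu+t/u)\ge\sqrt r .
\end{equation}
Then $\Lambda\ge(r-O(\eta))f(H)$.
\end{proposition}

\begin{proof}
Scale so that $f(H)=1$. By concavity the second inequality holds for all smaller $t$, so take $t=\min\{\varphi,u\}$. As before, replace $\sqrt a$ by $\kappa$ and decrease $r$ by $O(\eta)$, keeping \eqref{eq:robcond} and $r>0$. Suppose that $\Lambda\le r$.

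Let $\Psi_0(y)=\max\{0,\sqrt y-\sqrt r\}^2$. Then $\Psi_0^*(B)=Br/(1-B)$, attained at $y=r/(1-B)^2$. So $\Lambda\le r$ implies $U(B)\le\Psi_0^*(B)$ on $\grid$. By \eqref{eq:line} and \eqref{eq:robcond}, we have $\ell^2\le\Psi_0$ on $[F,F+t]$.

Let $B_1=1-\sqrt{r/F}$, and let $T(y)=B_1y-\Psi_0^*(B_1)$ be the tangent to $\Psi_0$ at $F$. Define $\Psi=\max\{T,\ell^2\}$ on $[0,F]$ and $\Psi=\Psi_0$ on $[F,\infty)$. On $[0,F+t]$, this is the maximum of $\ell^2$ and the convex function that follows $T$ up to $F$ and $\Psi_0$ afterwards. So $\Psi$ is convex, has slopes in $[0,1]$, and satisfies the first condition of Lemma~\ref{lem:tangent}.

If $B\ge B_1$, then $\Psi_0^*(B)$ is attained at a point $y\ge F$, so $U(B)\le\Psi^*(B)$. If $B<B_1$, let $B'\geq B$ be the last grid point not exceeding $B_1$, and let $y=\min\{F_B,F\}$. By \eqref{eq:copy},
\[
U(B)\le U(B')-(B'-B)y+\tau\le By-T(y)+O(1/K).
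\]
If $F_B>F$, then $T(y)=\Psi(y)$. If $F_B\le F$, then also $U(B)\le By-\ell(y)^2$ by \eqref{eq:line}. In both cases $U(B)\le\Psi^*(B)+O(1/K)$, which contradicts Lemma~\ref{lem:tangent}.
\end{proof}

\begin{corollary}\label{cor:robust}
If $P(H)^2\le z^2f(H)$ with $0\le z<1$, and $R_0\le8f(H)$, then $\Lambda\ge(0.49(1-z)^2-O(\eta))f(H)$.
\end{corollary}

\begin{proof}
Take $a=z^2$, $\sqrt r=0.7(1-z)$, $t=u$ and $\mu=\min\{2,0.3s\}$, where $s=(1-z)/z$. The second inequality in \eqref{eq:robcond} says $z\mu\le0.3(1-z)$, which is true. If $\mu=2$, then $z\le3/23$ and $\sqrt F>0.929$, so the first inequality holds too.

Otherwise it suffices to show $F\ge(1-z)^2$, that is, $e^{0.3s}\ge1+s^2/(1+2s)$. The cubic Taylor bound for the exponential reduces this to $0.3-0.355s+0.0945s^2+0.009s^3\ge0$. Since $s^3\ge3s^2-2.25s$, the left side is at least $0.3-0.37525s+0.1215s^2$, which has negative discriminant.
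\end{proof}

\subsection{Proof of Main Theorem~\ref{main:robust}}

Let $(\contract^\star,S^\star)$ be optimal with $\opt>0$, scale so that $f(S^\star)=1$, and let agent $1$ have the largest share. Suppose that $\Lambda<\opt/8$, and put $r=1.001\cdot\opt/8$. For large $K$ we have
\begin{align}
f(S_i^\star)&\le\frac{r}{(1-\sqrt\alpha)^2}&&\text{if }\alpha_i^\star\le\alpha\text{ and }\alpha\in[1/3,1/2],\label{eq:one}\\
f(H)&\le\frac{r}{0.49(1-z)^2}&&\text{if }P(H)^2\le z^2f(H)\text{ and }z^2\le2/3.\label{eq:many}
\end{align}
For \eqref{eq:one}, apply \eqref{eq:add} with $B=0$, $X=S_i^\star$ and $B'$ within $1/K$ of $\sqrt\alpha$. Since $c(S_i^\star)\le\alpha f(S_i^\star)$, this gives $\Lambda\ge((1-\sqrt\alpha)^2-O(1/K))f(S_i^\star)-O(\tau)$, where $\tau\le\opt/K^3$. Inequality \eqref{eq:many} is trivial if $f(H)\le r$. Otherwise $R_0\le\opt\le8f(H)$, and Corollary~\ref{cor:robust} applies.

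\medskip\noindent\textbf{Case 1: $\alpha_1^\star\le1/3$.}
Let $a=|\contract^\star|$ and $r'=(1-a)/7>r$. By \eqref{eq:one}, the set $S^\star$ is $(a,5.6r')$-light, and $1\le5.6nr'$. Take $t=5.6r'$ and $F=9r'/4$, so that $7u=4.75(1-a)+7a$. Then $ar'/u\le4/81$, because $81a^2-72a+19>0$. Also $ar'/u^2\le1/19$ by the AM--GM inequality. With \eqref{eq:elem} we get
\[
\sqrt a\,\mu\le\tfrac12\sqrt{r'},\qquad \sqrt a\,t/u\le\tfrac{5.6}{\sqrt{19}}\sqrt{r'}<1.29\sqrt{r'} .
\]
Since $\sqrt F=1.5\sqrt{r'}$ and $\sqrt{F+t}>2.8\sqrt{r'}$, the conditions \eqref{eq:robcond} hold for $r'$. So $\Lambda\ge(1-O(n\eta))\opt/7$, a contradiction.

\medskip
In the other cases, write $a=\alpha_1^\star$, $\delta=1-a$, $H=S^\star_{-1}$ and $z^2=\sum_{i\ne1}\alpha_i^\star$, so that $\opt=\delta-z^2$. Let $h'=f(H\cup Z_1)$. Zero-cost actions do not change $P$, so Lemma~\ref{lem:basic} shows that \eqref{eq:many} applies to $H\cup Z_1$. Moreover $(\delta-z^2)(1-\delta)\le\delta(1-z)^2$, since the difference is $(\delta-z)^2$. Hence
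\begin{equation}\label{eq:rest}
\opt\cdot h'\le\frac{\delta r}{0.49(1-\delta)} .
\end{equation}

\noindent\textbf{Case 2: $1/3<a\le1/2$.}
We have $1\le f(S_1^\star)+h'$. By \eqref{eq:one} and \eqref{eq:rest},
\[
\opt\le\Bigl(\frac{1+\sqrt a}{1-\sqrt a}+\frac{1-a}{0.49a}\Bigr)r .
\]
The coefficient is convex in $\sqrt a$ and below $7.87$ at both endpoints. As $7.87r<\opt$, this is a contradiction.

\medskip\noindent\textbf{Case 3: $a>1/2$.}
We first locate $\delta$ in the grid \eqref{eq:ygrid}. The set $S_1^\star$ is nonempty, since otherwise setting $\alpha_1^\star=0$ would improve the contract. Let $j$ be its most costly action. By Lemma~\ref{lem:basic}, we have $w\ge(1-\alpha_i^\star)f(S_i^\star)$ for all $i$. This gives $w\ge\delta c_j$, and $f(S_i^\star)\le2w$ for $i\ne1$. Also $f(S_1^\star)\le w+mc_j$, so $1=f(S^\star)\le2nm(c_j+w)$. Since $\delta\ge\opt\ge w/m$,
\[
\frac{1}{4nm^2}\cdot\frac{2w}{c_j+w}\le\delta\le\frac{2w}{c_j+w}.
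\]
So the algorithm tries some $y$ with $\delta\le1-y\le\delta/(1-1/K)$, and $\beta=1-0.4(1-y)$.

We have $v_1(\beta)\ge\beta(1-f(H))-c(S_1^\star)$. By $y\le a$ and \eqref{eq:nash}, we also have $\bar v_1(y)\le\bar v_1(a)\le a-c(S_1^\star)+af(Z_1\mid H)$. Hence $v_1(\beta)-\bar v_1(y)\ge\beta-a-\beta h'$. As $(1-\beta)/(\beta-y)=2/3$, the certificate of this candidate gives
\[
(0.6-1/K)\,\delta\le1.5\Lambda+(1-0.4\delta)h' .
\]
Multiply by $\opt/\delta\le1$, and use \eqref{eq:rest} and $\delta<1/2$. We obtain
\[
(0.6-1/K)\,\opt\le\Bigl(1.5+\frac{1.6}{0.49}\Bigr)r<0.597\cdot\opt,
\]
a contradiction. \qed

\section{No Better Constant, Even with Demand Queries}\label{sec:hard}

We prove Main Theorem~\ref{main:hard} by a reduction from a hypergraph form of label cover. An instance has a regular $k$-uniform hypergraph $(V,E)$, a label set $\mathcal L$, an alphabet $\Sigma$, and maps $\pi_{e,v}:\mathcal L\to\Sigma$ for $v\in e\in E$. A labeling $l:V\to\mathcal L$ \emph{strongly satisfies} $e$ if the $k$ symbols $\pi_{e,v}(l(v))$, $v\in e$, are all equal. It \emph{weakly satisfies} $e$ if two of them are equal.

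\begin{theorem}[{\cite{Fei98}; in this form \cite[Proposition~3.2]{BFF20}}]\label{thm:lc}
For all fixed $k\ge2$ and $\zeta>0$ there is a constant alphabet size for which it is $\mathsf{NP}$-hard to distinguish
\begin{itemize}
\item \textsc{Yes}: some labeling strongly satisfies every edge, from
\item \textsc{No}: no labeling weakly satisfies more than a $\zeta$ fraction of the edges.
\end{itemize}
\end{theorem}

Fix a large constant $k$, and let $M=3k^3(k+1)$ and $\zeta=1/(kM^2)$. By taking disjoint copies we may assume $|V|\ge20$.

\subsection{The Gadget}

A \emph{type} is a triple $(\sigma,j,q)\in\Sigma\times[k]\times[k]$. We call $\sigma$ its class, $j$ its slot and $q$ its level. Level $k$ is the \emph{top} level; the lower levels are the decoys. Let $\Omega=([k]\times[k])^\Sigma$, and let
\[
\Omega_{\sigma jq}=\{\omega\in\Omega:\omega_\sigma\in\{j\}\times[q]\},
\]
which is a $q/k^2$ fraction of $\Omega$. For a set $T$ of types, let $z(T)$ be the fraction of $\Omega$ covered by the corresponding sets.

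\begin{lemma}\label{lem:gadget}
There is a monotone submodular function $g$ on sets of types, with $g(\emptyset)=0$, such that:
\begin{enumerate}
\item $g(T)\le\frac1k+\min\{1,\frac1k+z(T)\}$ for all $T$, with equality if $T$ meets at least two classes. Every single type has value at most $2/k$.
\item The $k$ top types of one class have value $1+1/k$. If the top type of slot $j$ is replaced by any set of lower types of the same class and slot, the value is exactly $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $d=|\Omega|/k$, and identify $\Omega$ with a set of distinct integers. Let $W\subseteq\QQ^\Omega$ be the space of evaluations of polynomials of degree less than $d$. For $C\subseteq\Omega$, let $\QQ^C$ be the space of vectors supported on $C$. By interpolation,
\[
\dim(W+\QQ^C)=\min\{|\Omega|,\,d+|C|\}.
\]
In particular $\QQ^\Omega=W\oplus\QQ^{\Omega\setminus\Omega_{\sigma jk}}$.

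Let $Y_{\sigma jk}=\QQ^{\Omega_{\sigma jk}}$. For $q<k$, let $Y_{\sigma jq}$ be the projection of $\QQ^{\Omega_{\sigma jq}}$ along $W$ onto $\QQ^{\Omega\setminus\Omega_{\sigma jk}}$. For every type, $Y_{\sigma jq}+W=\QQ^{\Omega_{\sigma jq}}+W$. For $q<k$, the space $Y_{\sigma jq}$ lies in the span of the top spaces of the other slots of class $\sigma$.

Choose distinct integers $\lambda_\sigma$. To the type $(\sigma,j,q)$ assign the subspace
\[
(Y_{\sigma jq}\times\{0\})+\{(\lambda_\sigma p,\,p):p\in W\}\ \subseteq\ \QQ^\Omega\times W ,
\]
of dimension at most $2d$. Let $g(T)$ be the dimension of the sum of the subspaces assigned to $T$, divided by $|\Omega|$. Such a function is monotone and submodular.

Let $Y_T$ be the sum of the spaces $Y_{\sigma jq}$ over $T$. The sum of the assigned subspaces lies in $(Y_T+W)\times W$. If $T$ meets two classes, the sum contains $W\times W$ and so equals $(Y_T+W)\times W$. This proves the first part. If $T$ is nonempty and lies in one class, the sum has dimension $d+\dim Y_T$. This proves the second part.
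\end{proof}

\subsection{The Reduction}

Let $a\in[1/3,1/2]$ be a rational constant, chosen below. There is one agent for each pair $(v,l)\in V\times\mathcal L$. Number the vertices of each edge from $1$ to $k$. If $v$ is the $j$-th vertex of $e$, then agent $(v,l)$ has $k$ actions \emph{in edge $e$}, one of each type $(\pi_{e,v}(l),j,q)$ with $q\in[k]$. An action of level $q$ costs
\[
\gamma\,\frac{q(q+1)}{k(k+1)},\qquad\text{where }\gamma=\frac{a}{k|V||E|}.
\]
Let $T_e(S)$ be the set of types of the actions of $S$ in edge $e$, and let
\[
f(S)=\frac1{|E|}\sum_{e\in E}g(T_e(S)).
\]
This function is monotone and submodular. (To obtain values in $[0,1]$, multiply $f$ and all costs by $k/(k+1)$.)

Both oracles can be implemented in polynomial time. A demand query splits into one problem per edge. In each edge only the cheapest action of each type matters, and the number of types is constant.

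The agents' utilities also split over the edges. For an agent with share $\alpha$, let $y=\alpha|V|/a$ be his \emph{normalized share}. In units of $\gamma$, his utility from edge $e$ is $ky\,g(T_e(S))$ minus $\frac{q(q+1)}{k(k+1)}$ for each of his chosen actions in $e$, where $q$ is its level.

\begin{lemma}\label{lem:yes}
In the \textsc{Yes} case, some contract has an equilibrium in which no agent is large and the principal's utility is at least $1-a$.
\end{lemma}

\begin{proof}
Take a labeling $l$ that strongly satisfies all edges. Give each agent $(v,l(v))$ the normalized share $1$, and let him take his top action in every edge containing $v$. All other agents get nothing and do nothing. The total share is $a$. Each edge contains the $k$ top types of one class, so the reward is $1+1/k$.

By Lemma~\ref{lem:gadget}, a paid agent's top action increases $g$ by $1/k$, which exactly covers its cost. His lower actions add nothing, with or without the top action. So this is an equilibrium. By regularity, each agent's actions alone have value at most $2/|V|\le1/10$.
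\end{proof}

Define $\chi(z)=\frac{2}{1-z}\ln\frac1{1-z}$ on $[0,1)$ and $\theta=\frac k{k+1}(1-\frac1k)^2$. The power series of $\chi$ has nonnegative coefficients, so $\chi(z)$ and $z\chi(z)$ are convex. Also $\chi(0)=0$ and $\chi(\rho)=1$.

\begin{lemma}\label{lem:no}
In the \textsc{No} case, every equilibrium $S$ of every contract $\contract$ gives the principal at most $\sup_{0\le z<1}z(1-a\theta\chi(z))+O(1/k)$.
\end{lemma}

\begin{proof}
We may assume $|\contract|\le1$. Call an agent \emph{active} if he takes some action. Dropping one action loses at most $2y$ and saves at least $\frac2{k(k+1)}$, so an active agent has $y\ge\frac1{k(k+1)}$. The normalized shares sum to at most $3|V|$, so at most $3k(k+1)|V|$ agents are active. Hence at most a $1/k^2$ fraction of the vertices have more than $M$ active agents. By regularity, at most a $1/k$ fraction of the edges contain such a vertex.

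Among the other edges, consider those in which $S$ has actions of the same class in two different slots. Label each vertex by the label of a uniformly random active agent at it, if there is one. This weakly satisfies each such edge with probability at least $1/M^2$. So these edges form at most a $\zeta M^2=1/k$ fraction of $E$.

Call an edge \emph{good} if it is of neither kind and $T_e(S)$ meets at least three classes. Put $z_e=z(T_e(S))$ for good edges and $z_e=0$ otherwise, and let $\bar z$ be the average of $z_e$. An edge of neither kind that meets at most two classes has $g\le4/k$. So Lemma~\ref{lem:gadget} gives $f(S)\le\bar z+O(1/k)$.

Fix a good edge $e$. For each class $\sigma$ that occurs in it, let $q_\sigma$ be the highest level that occurs, and let $x_\sigma=q_\sigma/k^2\le1/k$. Each class occurs in only one slot, so $u:=1-z_e=\prod_\sigma(1-x_\sigma)$. Consider an agent who takes an action of class $\sigma$ and level $q_\sigma$, and let $y_\sigma$ be his normalized share. He could replace this action by his action of level $q_\sigma-1$, or drop it if $q_\sigma=1$. This saves at least $\frac{2q_\sigma}{k(k+1)}$. At least two classes remain, so by Lemma~\ref{lem:gadget} the value of $g$ falls by at most the loss in coverage, which is at most $\frac1{k^2}\cdot\frac u{1-x_\sigma}$. The deviation is not profitable, so
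\[
\frac{y_\sigma}k\ge\frac{k}{k+1}\cdot\frac{2x_\sigma(1-x_\sigma)}{u}.
\]
Different classes give different agents, and $\sum_\sigma x_\sigma\ge(1-1/k)\ln(1/u)$. Hence $\sum_\sigma y_\sigma/k\ge\theta\chi(z_e)$.

For any edge $e$, let $Y_e$ be $1/k$ times the total normalized share of the agents at its vertices. We have shown that $Y_e\ge\theta\chi(z_e)$ for good edges, and this is trivial for the others. By regularity the average of $Y_e$ is $|\contract|/a$. Jensen's inequality gives $|\contract|\ge a\theta\chi(\bar z)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Main Theorem~\ref{main:hard}]
Let $a^*=1/(1+\rho\chi'(\rho))=0.381\ldots$. The concave function $z(1-a^*\chi(z))$ has derivative zero at $\rho$, so its maximum is $\rho(1-a^*)$. Choose a rational $a$ with $a^*\le a\theta\le a^*+1/k$. By Lemmas~\ref{lem:yes} and~\ref{lem:no}, the principal can obtain $1-a^*-O(1/k)$ with no large agent in the \textsc{Yes} case. In the \textsc{No} case she can obtain at most $\rho(1-a^*)+O(1/k)$.

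For large $k$, an algorithm that guarantees a $\rho+\epsilon$ fraction would distinguish the two cases. We can answer its queries in polynomial time, so Theorem~\ref{thm:lc} would give $\mathsf{P}=\mathsf{NP}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BFNW12}
M.~Babaioff, M.~Feldman, N.~Nisan, and E.~Winter.
Combinatorial agency. \emph{Journal of Economic Theory}, 2012.

\bibitem{BFF20}
S.~Barman, O.~Fawzi, and P.~Ferm\'e.
Tight approximation guarantees for concave coverage problems. arXiv:2010.00970, 2020.

\bibitem{DDPP24}
R.~Deo-Campo Vuong, S.~Dughmi, N.~Patel, and A.~Prasad.
On supermodular contracts and dense subgraphs. In \emph{SODA}, 2024.

\bibitem{DEFK21}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Combinatorial contracts. In \emph{FOCS}, 2021.

\bibitem{DEFK23}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent contracts. In \emph{STOC}, 2023. arXiv:2211.05434.

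\bibitem{DEFK25}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Multi-agent combinatorial contracts. In \emph{SODA}, 2025. arXiv:2405.08260.

\bibitem{DEFK26}
P.~D\"utting, T.~Ezra, M.~Feldman, and T.~Kesselheim.
Black-box lifting and robustness theorems for multi-agent contracts. arXiv:2511.19358, 2025.

\bibitem{DFT26}
P.~D\"utting, M.~Feldman, and I.~Talgam-Cohen.
An introduction to contract theory for computer scientists. arXiv:2610.17336, 2026.

\bibitem{EFMS26}
T.~Ezra, M.~Feldman, M.~Molina, and M.~Schlesinger.
Sources of complexity in multi-agent combinatorial contracts. arXiv:2611.41397, 2026.

\bibitem{EFS24}
T.~Ezra, M.~Feldman, and M.~Schlesinger.
On the (in)approximability of combinatorial contracts. In \emph{ITCS}, 2024.

\bibitem{Fei98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 1998.

\bibitem{FGPS26a}
M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger.
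One action too many: Inapproximability of budgeted combinatorial contracts. In \emph{ITCS}, 2026. arXiv:2511.20110.

\bibitem{FGPS26b}
M.~Feldman, Y.~Gal-Tzur, T.~Ponitka, and M.~Schlesinger.
Equal-pay contracts. arXiv:2601.15478, 2026.

\bibitem{FSS26}
M.~Feldman, M.~Schlesinger, and S.~Shani.
Settling the complexity landscape of multi-agent contracts with binary actions. arXiv:2609.34665, 2026.

\bibitem{Hol82}
B.~Holmstr\"om.
Moral hazard in teams. \emph{Bell Journal of Economics}, 1982.

\bibitem{NWF78}
G.~L. Nemhauser, L.~A. Wolsey, and M.~L. Fisher.
An analysis of approximations for maximizing submodular set functions---I. \emph{Mathematical Programming}, 1978.

\end{thebibliography}

\end{document}
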